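\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\Qb}{\overline{Q}_\infty}
\newcommand{\gb}{\overline{\gamma}_\infty}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{A short proof of the local scaling limit of quadrangulations rooted on geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mourichoux proved that the bigeodesic Brownian plane is the scaling limit of critical Boltzmann quadrangulations and of the UIPQ seen from a distant point of their left-most geodesic, and also of Dieuleveut's $\overline{\mathrm{UIPQ}}$. We give a short proof of this theorem. We cut the coding tree where its labels first reach a given level, which produces the same independent subtrees in the finite and in the infinite model. A first moment argument, based on the expected volume of balls in the UIPQ, shows that only a few of these subtrees matter. The proof also gives a rate: the ball of radius $r$ around the $n$-th point of the geodesic is within $C\sqrt{r/n}$ of its limit in total variation.
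\end{abstract}

\tableofcontents

\section{Introduction}

Seen from a typical vertex, a large random quadrangulation looks like the Uniform Infinite Planar Quadrangulation (UIPQ) at bounded distances \cite{Kri}, like the Brownian plane at intermediate distances \cite{CLG}, and like the Brownian sphere at the scale of its diameter \cite{LG,Mie}. The inner points of a long geodesic are not typical, and other limits appear around them.

Three random maps are involved, all defined precisely in Section \ref{sec:prelim}. The first one, $Q_n$, is a critical Boltzmann rooted and pointed quadrangulation, conditioned so that the left-most geodesic $\gamma_n$ from the root to the distinguished vertex has length at least $n$. The second one is the UIPQ $Q_\infty$, with its left-most geodesic ray $\gamma_\infty$. The third one is the $\overline{\mathrm{UIPQ}}$, written $\Qb$, which Dieuleveut \cite{Die} obtained as the local limit of $Q_\infty$ seen from $\gamma_\infty(n)$. It is rooted at the point $\gb(0)$ of a bi-infinite geodesic. Its continuous analogue is the bigeodesic Brownian plane $(\overline{\BP},\overline D_\infty,\overline\rho_\infty)$ of \cite{Mou24}.

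We give a new proof of the following result, due to Mourichoux \cite[Theorem 1.1]{Mou25}.

\begin{theorem}\label{thm:main}
Let $(k_n)$ be positive real numbers with $k_n\to\infty$ and $k_n=o(n)$. Then, for the local Gromov--Hausdorff topology,
\begin{align*}
\big(V(\Qb),\lambda\, d_{\Qb},\gb(0)\big)&\xrightarrow[\lambda\to0]{(d)}(\overline{\BP},\overline D_\infty,\overline\rho_\infty),\\
\big(V(Q_n),k_n^{-1}d_{Q_n},\gamma_n(n)\big)&\xrightarrow[n\to\infty]{(d)}(\overline{\BP},\overline D_\infty,\overline\rho_\infty),\\
\big(V(Q_\infty),k_n^{-1}d_{Q_\infty},\gamma_\infty(n)\big)&\xrightarrow[n\to\infty]{(d)}(\overline{\BP},\overline D_\infty,\overline\rho_\infty).
\end{align*}
\end{theorem}

As in \cite{Mou25}, the work lies in comparing balls whose radius is a small multiple of $n$. Write $B_r(G,v)$ for the ball of radius $r$ around $v$ in a graph $G$, and $\dTV(X,Y)$ for the total variation distance between the laws of $X$ and $Y$.

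\begin{theorem}\label{thm:tv}
There is a constant $C$ such that, for all integers $r,n\ge1$, and for $(Q,\gamma)$ equal to $(Q_n,\gamma_n)$ or to $(Q_\infty,\gamma_\infty)$,
\[
\dTV\Big(B_r\big(Q,\gamma(n)\big),\,B_r\big(\Qb,\gb(0)\big)\Big)\le C\sqrt{r/n}.
\]
\end{theorem}

With $r=\lceil\alpha n\rceil$, this is a quantitative form of the coupling in \cite[Theorem 1.2]{Mou25}.

The proof in \cite{Mou25} reroots the coding trees at $\gamma(n)$ and describes them by spinal decompositions with three branches. The branches are compared through Green function computations for a discrete Bessel process, and the ball is localized with the help of the scaling limit of quadrangulations with geodesic boundaries. We need none of these steps, because we do not reroot. The ball of radius $r$ around $\gamma(n)$ only meets labels that are at most $-(n-r)$. It is therefore carried by the subtrees that start where the labels first reach this level. Given their number, these subtrees are independent Galton--Watson trees, apart from one infinite tree for $Q_\infty$ and a mild conditioning for $Q_n$. So the coupling is almost immediate. It remains to see that a path of length $r$ is unlikely to cross many more than $r^2$ such trees. If it were likely, the ball of radius $7r$ around the \emph{root} of the UIPQ would collect a share of each tree crossed, and its expected volume would be much larger than $r^4$. This would contradict a classical estimate of Chassaing and Durhuus \cite{CD}.

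Several ingredients come from earlier work. Cutting a branching process along a stopping line is standard \cite{Jag}, and is the discrete form of the special Markov property of the Brownian snake. The graph that we attach to a forest is essentially a concatenation of slices \cite{BG,LG,BM}. Its width is an analogue of the diameter, or thickness, of the blocks that Curien and Le Gall \cite{CLG2} and Leh\'ericy \cite{Leh} use in the skeleton decomposition. The passage from Theorem \ref{thm:tv} to Theorem \ref{thm:main} through an intermediate scale is the argument of \cite{CLG}, which is also used in \cite{Mou25}. No result of \cite{Mou25} is used.

Section \ref{sec:prelim} gives the definitions and states the results that we quote. The trees are coupled in Section \ref{sec:coupling} and the ball is localized in Section \ref{sec:loc}. Both theorems are proved in Section \ref{sec:proof}. The letter $C$ denotes an absolute constant whose value may change from line to line.

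\section{Preliminaries}\label{sec:prelim}

\subsection{Planar maps}

Graphs are locally finite and may have multiple edges. We write $V(G)$ for the vertex set of $G$ and $d_G$ for its graph distance. For an integer $r\ge1$, the ball $B_r(G,v)$ is the graph rooted at $v$ formed by the edges having an endpoint at distance less than $r$ from $v$. Balls are taken up to isomorphism, so they range over a countable set. A geodesic between two points at distance at most $r/2$ from $v$ stays in $B_r(G,v)$, so this ball determines the distances between all such points.

A sequence of pointed boundedly compact length spaces converges for the local Gromov--Hausdorff topology if, for every $R>0$, the closed balls of radius $R$ converge for the pointed Gromov--Hausdorff distance. Convergence in distribution can likewise be checked ball by ball \cite[Section 2.1]{CLG}. As usual, a map is turned into a length space by making each edge a unit segment. This changes balls by a bounded amount, which disappears after rescaling.

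\subsection{Labeled trees and the CVS bijection}

A \emph{labeled tree} $\theta$ is a rooted plane tree with integer labels $\ell$ on its vertices, such that the root has label $0$ and the labels of neighbors differ by at most $1$. Its number of edges is $|\theta|$. Our trees are either finite, or have a single infinite ray from the root, the \emph{spine}, along which the labels are unbounded below. Going clockwise around $\theta$ lists its corners as $(c_i)_{i\in\mathbb Z}$, where $c_0$ is the root corner. This sequence is periodic if $\theta$ is finite. A corner carries the label of its vertex.

The \emph{successor} of a corner $c$ is the first corner after $c$ with label $\ell(c)-1$. The Cori--Vauquelin--Schaeffer construction \cite{CV,Sch,CMM} produces a quadrangulation $\Phi(\theta)$ by drawing an edge from each corner to its successor and erasing the edges of $\theta$. If $\theta$ is finite, the corners of minimal label are joined to an extra vertex $v_*$. Since consecutive corners have labels differing by at most $1$,
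\begin{equation}\label{eq:succ}
\text{the $j$-th iterated successor of $c$ is the first corner after $c$ with label $\ell(c)-j$,}
\end{equation}
whenever there is such a corner. The left-most geodesic $\gamma$ follows the iterated successors of $c_0$, and ends at $v_*$ in the finite case. Thus $\gamma(j)$ is the first vertex with label $-j$ that is visited after $c_0$.

\subsection{Random labeled trees}

Let $\Theta$ be a Galton--Watson tree with critical geometric offspring distribution, whose label increments along the edges are independent and uniform on $\{-1,0,1\}$. Equivalently, $\P(\Theta=\theta)=\frac12 12^{-|\theta|}$. By \cite[Proposition 2.4]{CD}, for every integer $x\ge0$,
\begin{equation}\label{eq:w}
\P\big(\min_\Theta\ell>-x\big)=w(x):=1-\frac{2}{(x+1)(x+2)}.
\end{equation}
For $x\ge1$ we have $1/w(x)=1+\frac{2}{x(x+3)}\le e^{2/x^2}$. We will use the bounds
\begin{equation}\label{eq:wb}
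w(x)^{x^2}\ge e^{-2}\qquad\text{and}\qquad \frac1{3x^2}\le 1-w(x)\le\frac2{x^2}.
\end{equation}
Let $\Theta_n$ be the tree $\Theta$ conditioned on the event $A_n=\{\min_\Theta\ell\le-n\}$.

The infinite tree $\Theta_\infty$ has a spine $(S_h)_{h\ge0}$, whose labels form a random walk with steps uniform on $\{-1,0,1\}$. Independent copies of $\Theta$, with labels shifted by $\ell(S_h)$, are grafted on the left and on the right of each $S_h$.

For a vertex $v$ of $\theta$, let $\theta^{\le v}$ be the labeled tree explored by the clockwise contour from $c_0$ up to the first visit of $v$. The usual many-to-one formula (see for instance \cite{LPP}) says that, for $H\ge0$,
\begin{equation}\label{eq:m21}
\E\Big[\sum_{v\in\Theta}H(\Theta^{\le v})\Big]=\sum_{h\ge0}\E\big[H(\Theta_\infty^{\le S_h})\big].
\end{equation}
Indeed, a tree $\theta$ with a marked vertex $v$ at height $h$ consists of $h$ label increments and of trees $t_1,\dots,t_{2h+1}$, namely $h$ on each side of the ancestral line of $v$ and one above $v$. Its weight factorizes as $\frac1212^{-|\theta|}=3^{-h}\prod_i\frac1212^{-|t_i|}$, which gives \eqref{eq:m21}.

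\subsection{Boltzmann planar maps, the UIPQ and the \texorpdfstring{$\overline{\mathrm{UIPQ}}$}{rerooted UIPQ}}

We set $Q_n=\Phi(\Theta_n)$ and $Q_\infty=\Phi(\Theta_\infty)$, and call $\gamma_n$ and $\gamma_\infty$ their left-most geodesics. Up to a shift of labels, these are the definitions of \cite[Section 2.5]{Mou25}. Strictly speaking, the event $\{\mathrm{length}(\gamma)\ge n\}$ is $A_{n-1}$ rather than $A_n$. Since $\P(A_n\mid A_{n-1})=n/(n+2)$, the two conditionings are at total variation distance $2/(n+2)$, and both theorems hold for one as soon as they hold for the other.

Up to the orientation of its root edge, $Q_\infty$ is the UIPQ \cite{CMM}, and by \cite{Men} this is also the map studied by Chassaing and Durhuus. Their main result \cite[Equation (1), with $\alpha=4$]{CD} gives, for every $r\ge1$,
\begin{equation}\label{eq:vol}
\E\big[\#\{v\in V(Q_\infty):d_{Q_\infty}(\gamma_\infty(0),v)\le r\}\big]\le Cr^4 .
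\end{equation}

Dieuleveut constructs $\Qb$ by gluing two quadrangulations of the half-plane. We only use the property that characterizes its law \cite[Theorem 1.5]{Die}: for each \emph{fixed} $r$,
\begin{equation}\label{eq:die}
B_r\big(Q_\infty,\gamma_\infty(n)\big)\xrightarrow[n\to\infty]{(d)}B_r\big(\Qb,\gb(0)\big).
\end{equation}

\subsection{The Brownian plane and the bigeodesic Brownian plane}

Let $(\BP,D_\infty,\rho_\infty)$ be the Brownian plane. Curien and Le Gall \cite[Theorem 2 and Section 5]{CLG} proved that
\begin{equation}\label{eq:clg}
\big(V(Q_\infty),\lambda\,d_{Q_\infty},\gamma_\infty(0)\big)\xrightarrow[\lambda\to0]{(d)}(\BP,D_\infty,\rho_\infty),
\end{equation}
and that almost surely there is exactly one geodesic ray $(\Gamma_t)_{t\ge0}$ starting from $\rho_\infty$. The law of the bigeodesic Brownian plane is characterized by \cite[Theorem 1.2]{Mou24}:
\begin{equation}\label{eq:mou}
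(\BP,D_\infty,\Gamma_b)\xrightarrow[b\to\infty]{(d)}(\overline{\BP},\overline D_\infty,\overline\rho_\infty).
\end{equation}
Both convergences hold for the local Gromov--Hausdorff topology.

\section{Coupling trees}\label{sec:coupling}

\subsection{Cutting at a level}

Let $k\ge1$. A \emph{$k$-vertex} of a labeled tree is a vertex with label $-k$ whose strict ancestors all have larger labels. Together with its descendants it forms a \emph{$k$-subtree}, which we view as a labeled tree by adding $k$ to its labels. The $k$-subtrees are disjoint, and all vertices outside them have labels larger than $-k$.

Let $Z_k$ be the number of $k$-subtrees of $\Theta$. In $\Theta_\infty$, exactly one $k$-vertex lies on the spine. The other $k$-subtrees are finite, and there are finitely many of them. Say that $N_k$ of them lie on the left of the spine, so that they are visited after $c_0$, and $N_k'$ on the right. By symmetry, $N_k$ and $N'_k$ have the same law.

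One can reveal the $k$-vertices without looking at their descendants. Hence we have the \emph{branching property}: given $Z_k$, the $k$-subtrees of $\Theta$ are independent copies of $\Theta$, and given $(N_k,N'_k)$, so are the finite $k$-subtrees of $\Theta_\infty$.

\begin{lemma}\label{lem:count}
For all integers $k,x\ge1$,
\[
\P(1\le Z_k<2x^2)\le\frac{Cx}{k^3}\qquad\text{and}\qquad\P(N_k<x^2)\le\frac{Cx}{k}.
\]
If moreover $x\ge k$, then $\E[N_k\wedge x^2]\ge kx/6$.
\end{lemma}

\begin{proof}
The labels of $\Theta$ all exceed $-k-x$ if and only if the shifted labels of its $k$-subtrees all exceed $-x$. By \eqref{eq:w} and the branching property,
\[
\E\big[w(x)^{Z_k}\big]=w(k+x).
\]
Since $\P(Z_k=0)=w(k)$, we deduce from \eqref{eq:wb} that
\[
\P(1\le Z_k<2x^2)\le e^4\,\E\big[w(x)^{Z_k}\mathbf 1_{\{Z_k\ge1\}}\big]=e^4\big(w(k+x)-w(k)\big).
\]
The first bound follows, because $w(j+1)-w(j)=\frac{4}{(j+1)(j+2)(j+3)}$.

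Now apply \eqref{eq:m21} to the indicator that $v$ is a $k$-vertex preceded by exactly $j$ other $k$-vertices. This gives $\P(Z_k>j)=\P(N_k=j)$ for every $j\ge0$. Therefore
\begin{equation}\label{eq:N}
\E\big[w(x)^{N_k}\big]=\frac{1-\E[w(x)^{Z_k}]}{1-w(x)}=\frac{(x+1)(x+2)}{(x+k+1)(x+k+2)}\le\frac{x+1}{x+k+1}.
\end{equation}
The second bound follows, since $\P(N_k<x^2)\le e^2\,\E[w(x)^{N_k}]$. Finally, \eqref{eq:wb} gives $1-w(x)^{N_k}\le 2x^{-2}(N_k\wedge x^2)$. So by \eqref{eq:N}, for $x\ge k$,
\[
\E[N_k\wedge x^2]\ge\frac{x^2}2\cdot\frac{k}{x+k+1}\ge\frac{kx}6.\qedhere
\]
\end{proof}

\subsection{Coupling \texorpdfstring{$\Theta_n$ and $\Theta_\infty$}{the trees} with independent forests}

A \emph{forest} is a non-empty finite sequence of finite labeled trees. Given a labeled tree $\theta$, let $\f^-$ be the forest of the $M$ $k$-subtrees visited just before $c_0$, and $\f^+$ the forest of the $M$ $k$-subtrees visited just after $c_0$, both in clockwise order. We set
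\[
\mathcal F_{k,M}(\theta)=(\f^-,\f^+)
\]
if these are $2M$ disjoint finite subtrees, and $\mathcal F_{k,M}(\theta)=\dagger$ otherwise. The condition reads $Z_k\ge2M$ for $\Theta$, and $N_k\wedge N_k'\ge M$ for $\Theta_\infty$.

Let $F_M$ be a forest of $M$ independent copies of $\Theta$, and let $F_M^-,F_M^+$ be independent copies of $F_M$.

\begin{proposition}\label{prop:coupling}
Let $r,x,n$ be positive integers with $r\le n/2$, and let $T$ be $\Theta_n$ or $\Theta_\infty$. Then
\[
\dTV\Big(\mathcal F_{n-r,\,x^2}(T),\,(F^-_{x^2},F^+_{x^2})\Big)\le C\Big(\frac rx+\frac xn\Big).
\]
\end{proposition}

\begin{proof}
Set $k=n-r\ge n/2$. For $T=\Theta_\infty$, the branching property bounds the distance by $\P(N_k\wedge N_k'<x^2)$, which is at most $Cx/n$ by Lemma \ref{lem:count}.

Let $T=\Theta_n$. The event $A_n$ says that some $k$-subtree of $\Theta$ reaches the shifted label $-r$. In particular it forces $Z_k\ge1$. By Lemma \ref{lem:count} and \eqref{eq:wb},
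\[
\P(Z_k<2x^2\mid A_n)\le 3n^2\,\P(1\le Z_k<2x^2)\le Cx/n .
\]
Given $Z_k=z\ge2x^2$, the $k$-subtrees are independent copies of $\Theta$, and $A_n$ fails with probability $w(r)^z$. Conditioning further on $A_n$ thus moves their joint law, in total variation, by
\[
w(r)^z\le\exp\big(-2x^2/(3r^2)\big)\le Cr/x.\qedhere
\]
\end{proof}

\section{Localization lemma}\label{sec:loc}

\subsection{The width of a forest}

We list the corners of a forest $\f$ tree by tree. A tree $\theta$ contributes $2|\theta|+1$ corners, the first and the last being at its root, as when $\theta$ hangs from an edge of a larger tree. Successors are defined within this finite list, when they exist, and \eqref{eq:succ} still holds. A corner with positive label has its successor in its own tree. Let $G(\f)$ be the graph on the vertices of $\f$ with one edge from each corner to its successor, if it has one.

Suppose that $\f$ consists of consecutive, disjoint, finite $k$-subtrees of a tree $\theta$. The corners of $\theta$ lying between these subtrees have positive shifted labels. Omitting them does not change the successor of any corner of $\f$. Hence
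\begin{equation}\label{eq:sub}
G(\f)\text{ is a subgraph of }\Phi(\theta).
\end{equation}

For $0\le j\le-\min_\f\ell$, let $e_j(\f)$ be the vertex of the first corner of $\f$ with label $-j$. We call these vertices the \emph{entrances} of $\f$. An \emph{exit} is a vertex having a corner with no successor. The \emph{width} $W(\f)$ is the distance in $G(\f)$ from the first root $e_0(\f)$ to the set of exits. By \eqref{eq:succ}, the entrances form a path in $G(\f)$, and this path ends at an exit. So $W(\f)\le-\min_\f\ell$.

Write $\f\f'$ for the concatenation of two forests. The graph $G(\f\f')$ consists of $G(\f)$, of $G(\f')$, and of some additional edges, and
\begin{equation}\label{eq:concat}
\text{each additional edge joins an exit of $\f$ to an entrance of $\f'$.}
\end{equation}
A path from $e_0(\f)$ to an exit of $\f\f'$ therefore meets an exit of $\f$ before it can leave $G(\f)$. It follows that $W(\f\f')\ge W(\f)$.

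The next lemma is deterministic. It says that two wide forests determine the ball.

\begin{lemma}\label{lem:loc}
Let $1\le r<n$, and let $\theta$ be a labeled tree with $\mathcal F_{n-r,M}(\theta)=(\f^-,\f^+)$. If $W(\f^-)>3r$ and $W(\f^+)>3r$, then
\[
B_r\big(\Phi(\theta),\gamma(n)\big)=B_r\big(G(\f^-\f^+),e_r(\f^+)\big).
\]
\end{lemma}

\begin{proof}
Shift all the labels of $\theta$ by $n-r$, and set $\f=\f^-\f^+$. The assumption has two consequences for each of the forests $\f^\pm$:
\begin{itemize}
\item[(a)] it contains every label in $[-2r,0]$;
\item[(b)] no path of length at most $r$ in $G(\f^\pm)$ joins an exit to an entrance with label at least $-2r$.
\end{itemize}
In particular $o=e_r(\f^+)$ exists. It is the first vertex with label $-r$ after $c_0$, so $o=\gamma(n)$.

Let $\eta$ be a path in $G(\f)$ of length less than $r$, from $o$ to a vertex $u$. Its labels lie in $(-2r,0)$. We claim that $u$ is neither an exit nor an entrance of $\f$.
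\begin{itemize}
\item If $u\in\f^-$, it is not an exit of $\f$, by (a) for $\f^+$. By \eqref{eq:concat}, the longest final segment of $\eta$ contained in $G(\f^-)$ starts at an exit of $\f^-$. By (b), $u$ is not an entrance.
\item If $u\in\f^+$, it is not an entrance of $\f$, by (a) for $\f^-$. By \eqref{eq:concat}, the longest final segment of $\eta$ contained in $G(\f^+)$ starts at an entrance of $\f^+$, possibly $o$. By (b), $u$ is not an exit.
\end{itemize}

We deduce that every edge of $\Phi(\theta)$ at $u$ belongs to the subgraph $G(\f)$. For an edge drawn from a corner of $u$, this holds because $u$ is not an exit. Consider an edge drawn from a corner $c$ whose successor $c'$ is a corner of $u$. Since $u$ is not an entrance, some corner $c''$ of $\f$ comes before $c'$ and has the same label. By the definition of the successor, $c$ lies between $c''$ and $c'$. As $\ell(c)=\ell(u)+1\le0$, it is a corner of $\f$, and the edge is in $G(\f)$.

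By induction on the length, every path of $\Phi(\theta)$ that starts at $o$ and has length at most $r$ is a path of $G(\f)$. The two balls are thus equal.
\end{proof}

\begin{remark}
In $\Phi(\theta)$, the cyclic order of the edges around a vertex is read from the contour order of the corners that they join. So $(\f^-,\f^+)$ also determines the ball as a planar map rooted at the edge of $\gamma$ leaving $\gamma(n)$. The proof of Theorem \ref{thm:tv} applies unchanged to this notion of ball.
\end{remark}

\subsection{Long forests are wide}

\begin{proposition}\label{prop:width}
For all integers $r,x\ge1$, we have $\P\big(W(F_{x^2})\le r\big)\le Cr/x$.
\end{proposition}

\begin{proof}
We may assume that $x\ge r$. Set $p_0=1$ and $p_i=\P(W(F_i)\le r)$ for $i\ge1$. This sequence is non-increasing, since $W(\f\f')\ge W(\f)$.

Call a vertex $v$ of a labeled tree $\theta$ \emph{good} if $\ell(v)\le r$ and all the labels of $\theta^{\le v}$ exceed $-2r$. Let $g$ be the expected number of good vertices of $\Theta$. In $\Theta_\infty$, the vertex $S_h$ is good as soon as $|\ell(S_j)|\le r$ for all $j\le h$ and, for all $j<h$, the labels of the tree on the left of $S_j$ exceed $\ell(S_j)-r$. The steps of the walk have variance $2/3$. So for $h\le r^2$, the first condition has probability at least $1/3$ by Kolmogorov's inequality. The second one is independent of the first and has probability $w(r)^h\ge e^{-2}$. By \eqref{eq:m21},
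\begin{equation}\label{eq:good}
g\ge\frac{r^2}{3e^2}.
\end{equation}

Let $\theta_1,\dots,\theta_{N_r}$ be the $r$-subtrees on the left of the spine of $\Theta_\infty$, in clockwise order, and shift all the labels of $\Theta_\infty$ by $r$. If $N_r\ge1$, the root of $\theta_1$ is $\gamma_\infty(r)$. For $i\ge1$, let
\[
E_i=\{N_r\ge i\text{ and }W(\theta_1,\dots,\theta_{i-1})\le r\},
\]
the second condition being void for $i=1$. We claim that on $E_i$, every good vertex $v$ of $\theta_i$ satisfies
\begin{equation}\label{eq:7r}
d_{Q_\infty}(\gamma_\infty(0),v)\le7r.
\end{equation}
If $i\ge2$, then by \eqref{eq:sub} there is a corner $c$ with no successor in the forest $(\theta_1,\dots,\theta_{i-1})$, whose vertex is at distance at most $r$ from $\gamma_\infty(r)$ in $Q_\infty$. If $i=1$, let $c$ be the first corner of $\theta_1$. In both cases $-r\le\ell(c)\le0$, and no corner between $c$ and the first corner of $\theta_i$ has a label smaller than $\ell(c)$. Let $c'$ be the first corner of $v$. Since $v$ is good, all corners from $c$ to $c'$ have labels larger than $-2r$. By \eqref{eq:succ}, the iterated successors of $c$ and of $c'$ reach the same corner with label $-2r$, in at most $2r$ and $3r$ steps respectively. Hence $d_{Q_\infty}(\gamma_\infty(0),v)\le r+r+2r+3r$, which is \eqref{eq:7r}.

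By the branching property, $\P(E_i)=\P(N_r\ge i)\,p_{i-1}$, and given $E_i$ the tree $\theta_i$ is distributed as $\Theta$. The trees $\theta_i$ are disjoint, so \eqref{eq:vol} and \eqref{eq:7r} give
\[
Cr^4\ \ge\ \sum_{i=1}^{x^2}\P(N_r\ge i)\,p_{i-1}\,g\ \ge\ \E[N_r\wedge x^2]\,p_{x^2}\,g\ \ge\ \frac{xr^3}{18e^2}\,p_{x^2}.
\]
The last step uses Lemma \ref{lem:count} and \eqref{eq:good}. This proves the proposition.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
We may assume that $r\le n/2$. For an integer $x\ge1$, set
\[
\mathcal B_{r,x}=B_r\big(G(F^-_{x^2}F^+_{x^2}),e_r(F^+_{x^2})\big)
\]
if both forests $F^\pm_{x^2}$ have width larger than $3r$, and $\mathcal B_{r,x}=\dagger$ otherwise. The law of $\mathcal B_{r,x}$ depends neither on $n$ nor on the choice of $Q$. By Proposition \ref{prop:width}, $\P(\mathcal B_{r,x}=\dagger)\le Cr/x$.

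Let $T$ be the tree coding $Q$. By Proposition \ref{prop:coupling}, we can couple it with the forests so that $\mathcal F_{n-r,x^2}(T)=(F^-_{x^2},F^+_{x^2})$ outside an event of probability at most $C(r/x+x/n)$. When this equality holds and $\mathcal B_{r,x}\ne\dagger$, Lemma \ref{lem:loc} gives $B_r(Q,\gamma(n))=\mathcal B_{r,x}$. Hence
\begin{equation}\label{eq:key}
\dTV\big(B_r(Q,\gamma(n)),\mathcal B_{r,x}\big)\le C\Big(\frac rx+\frac xn\Big).
\end{equation}
Take $Q=Q_\infty$ and let $n\to\infty$ with $r$ and $x$ fixed. On a countable set, \eqref{eq:die} is a convergence in total variation, so
\[
\dTV\big(B_r(\Qb,\gb(0)),\mathcal B_{r,x}\big)\le Cr/x\qquad\text{for all }r,x\ge1.
\]
Adding this to \eqref{eq:key} and choosing $x=\lceil\sqrt{rn}\,\rceil$ proves the theorem.
\end{proof}

For the scaling limit, we first move the base point in \eqref{eq:clg} along the geodesic.

\begin{lemma}\label{lem:move}
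Let $b>0$ and $k_n\to\infty$. For the local Gromov--Hausdorff topology,
\[
\big(V(Q_\infty),k_n^{-1}d_{Q_\infty},\gamma_\infty(\lceil bk_n\rceil)\big)\xrightarrow[n\to\infty]{(d)}(\BP,D_\infty,\Gamma_b).
\]
\end{lemma}

\begin{proof}
By Skorokhod's theorem, there are copies $(Q^{(n)},\gamma^{(n)})$ of $(Q_\infty,\gamma_\infty)$ for which \eqref{eq:clg} holds almost surely along $\lambda=1/k_n$. By \cite[Section 8.1]{BBI}, this convergence amounts to the existence of maps $\varphi_n$ into $\BP$, defined on balls of $k_n^{-1}\cdot Q^{(n)}$ around $\gamma^{(n)}(0)$ whose radii tend to infinity, with the following properties. Their distortions tend to $0$, their images become dense uniformly on bounded subsets of $\BP$, and $\varphi_n(\gamma^{(n)}(0))\to\rho_\infty$.

For each $t\ge0$, the points $y_n(t)=\varphi_n(\gamma^{(n)}(\lceil tk_n\rceil))$ are defined for large $n$ and stay in a compact set. Any subsequence has a further subsequence along which $y_n(t)$ converges for every $t\in\mathbb Q_+\cup\{b\}$. Since $\gamma^{(n)}$ is a geodesic, the limit preserves distances, and it extends to a geodesic ray from $\rho_\infty$. This ray must be $\Gamma$. Hence $y_n(b)\to\Gamma_b$, and the same maps $\varphi_n$ give the convergence with the new base points.
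\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(M_n,o_n)$ be $(\Qb,\gb(0))$, $(Q_n,\gamma_n(n))$ or $(Q_\infty,\gamma_\infty(n))$. In the first case we allow any sequence $k_n\to\infty$, which covers the limit $\lambda\to0$. Fix $R>0$ and a continuous function $H$ from pointed compact metric spaces to $[0,1]$. For a pointed length space $(X,o)$, write $H_R(X,o)$ for the value of $H$ on the closed ball of radius $R$ around $o$.

Let $b>0$, and set $r_n=\lceil2Rk_n\rceil$ and $m_n=\lceil bk_n\rceil$. For a graph $G$, the quantity $H_R(k_n^{-1}\cdot G,o)$ is a function of $B_{r_n}(G,o)$. We use Theorem \ref{thm:tv} to compare both $B_{r_n}(M_n,o_n)$ and $B_{r_n}(Q_\infty,\gamma_\infty(m_n))$ with $B_{r_n}(\Qb,\gb(0))$. The first comparison costs nothing in the first case, and at most $C\sqrt{r_n/n}=o(1)$ in the other two. Thus
\[
\Big|\E\big[H_R(k_n^{-1}\cdot M_n,o_n)\big]-\E\big[H_R(k_n^{-1}\cdot Q_\infty,\gamma_\infty(m_n))\big]\Big|\le C\sqrt{r_n/m_n}+o(1).
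\]
By Lemma \ref{lem:move}, it follows that
\begin{equation}\label{eq:last}
\limsup_{n\to\infty}\Big|\E\big[H_R(k_n^{-1}\cdot M_n,o_n)\big]-\E\big[H_R(\BP,\Gamma_b)\big]\Big|\le C\sqrt{2R/b}.
\end{equation}
Letting $b\to\infty$ and using \eqref{eq:mou}, we obtain
\[
\E\big[H_R(k_n^{-1}\cdot M_n,o_n)\big]\xrightarrow[n\to\infty]{}\E\big[H_R(\overline{\BP},\overline\rho_\infty)\big].
\]
Since $R$ and $H$ are arbitrary, the three convergences follow.
\end{proof}

\begin{remark}
The results \eqref{eq:die} and \eqref{eq:mou} serve only to match the limits with the explicit constructions of \cite{Die} and \cite{Mou24}. Without them, \eqref{eq:key} already shows that the laws of $B_r(Q_\infty,\gamma_\infty(n))$ form a Cauchy sequence for $\dTV$. Then \eqref{eq:last} shows the same for the balls of radius $R$ around $\Gamma_b$, as $b\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} J. Bettinelli and G. Miermont. Compact Brownian surfaces I. Brownian disks. \emph{Probab. Theory Related Fields} 167 (2017), 555--614.

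\bibitem{BG} J. Bouttier and E. Guitter. Planar maps and continued fractions. \emph{Comm. Math. Phys.} 309 (2012), 623--662.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{CD} P. Chassaing and B. Durhuus. Local limit of labeled trees and expected volume growth in a random quadrangulation. \emph{Ann. Probab.} 34 (2006), 879--917.

\bibitem{CV} R. Cori and B. Vauquelin. Planar maps are well labeled trees. \emph{Canad. J. Math.} 33 (1981), 1023--1042.

\bibitem{CLG} N. Curien and J.-F. Le Gall. The Brownian plane. \emph{J. Theoret. Probab.} 27 (2014), 1249--1291.

\bibitem{CLG2} N. Curien and J.-F. Le Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 631--701.

\bibitem{CMM} N. Curien, L. M\'enard and G. Miermont. A view from infinity of the uniform infinite planar quadrangulation. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10 (2013), 45--88.

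\bibitem{Die} D. Dieuleveut. The UIPQ seen from a point at infinity along its geodesic ray. \emph{Electron. J. Probab.} 21 (2016). arXiv:1511.06886.

\bibitem{Jag} P. Jagers. General branching processes as Markov fields. \emph{Stochastic Process. Appl.} 32 (1989), 183--212.

\bibitem{Kri} M. Krikun. Local structure of random quadrangulations. arXiv:math/0512304.

\bibitem{LG} J.-F. Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41 (2013), 2880--2960.

\bibitem{Leh} T. Leh\'ericy. First-passage percolation in random planar maps and Tutte's bijection. arXiv:1906.10079.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{Men} L. M\'enard. The two uniform infinite quadrangulations of the plane have the same law. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 190--208.

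\bibitem{Mie} G. Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210 (2013), 319--401.

\bibitem{Mou24} M. Mourichoux. The bigeodesic Brownian plane. arXiv:2410.00426.

\bibitem{Mou25} M. Mourichoux. Local scaling limits of quadrangulations rooted on geodesics. arXiv:2511.16538.

\end{thebibliography}

\end{document}
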